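\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dom}{{\rm dom}}

\title{Peaceful Colourings from Local Minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A proper colouring is $p$-peaceful if no neighbourhood contains more than $p$ vertices whose colour is repeated in that neighbourhood. Liu and Reed proved that every graph of large maximum degree $\Delta$ has an $\frac{8000}{8001}\Delta$-peaceful colouring with $\Delta+1$ colours. By a separate argument they reduced $\frac{8000}{8001}$ to the optimal $1-\frac1e+o(1)$ when the codegree is at most $\sqrt{\Delta}/\log^8\Delta$. We give one short proof of both theorems, in which each colour is offered to the local minima of its own random ordering of the vertices. The proof replaces $\frac{8000}{8001}$ by $\frac{9}{10}$ and allows codegree $o(\Delta)$. We also give a short proof of the optimality.
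\end{abstract}

\section{Introduction}

A graph of maximum degree $\Delta$ can be coloured greedily with $\Delta+1$ colours, but the greedy algorithm gives no control over repetitions inside a neighbourhood. Call a neighbour $w$ of $v$ a {\it disturbed neighbour} of $v$ if some other neighbour of $v$ has the same colour as $w$. Following Liu and Reed \cite{peace}, a proper colouring is {\it $p$-peaceful} if no vertex has more than $p$ disturbed neighbours.

This notion grew out of the {\it proper conflict-free colourings} of Fabrici, Lu\v{z}ar, Rindo\v{s}ov\'a and Sot\'ak \cite{flrs}, in which some colour must appear exactly once on each nonempty neighbourhood. Caro, Petru\v{s}evski and \v{S}krekovski \cite{cps} conjectured that $\Delta+1$ colours are enough for such a colouring of a connected graph with $\Delta\ge3$. Liu and Reed \cite{lr} confirmed this asymptotically, and Chuet, Dai, Ouyang and Pirot \cite{cdop} obtained the bound $\Delta+O(\log\Delta)$. In a $\Delta$-regular graph, a $p$-peaceful colouring provides each neighbourhood with at least $\Delta-p$ colours that appear exactly once.

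How small can $p$ be made with $\Delta+1$ colours? Liu and Reed \cite{peace} proved three results on this question for large $\Delta$. We reprove all three in stronger forms. The first is a lower bound, which they obtained with the error term $\Delta/\log^{1/9}\Delta$. Here the {\it maximum codegree} of a graph is the largest number of neighbours shared by two distinct vertices.

\begin{theorem}\label{example}
For all sufficiently large $\Delta$, some bipartite graph with maximum degree $\Delta$ and maximum codegree at most $\log^2\Delta$ admits no $((1-e^{-1})\Delta-4\Delta^{2/3})$-peaceful $(\Delta+1)$-colouring.
\end{theorem}

Our main concern is the two upper bounds, whose proofs take up most of \cite{peace}. One shows that the constant $1-e^{-1}$ is correct when codegrees are small.

\begin{theorem}\label{sparse}
For all sufficiently large $\Delta$ and all $\eta\ge\Delta^{-1/5}$, each graph with maximum degree $\Delta$ and maximum codegree at most $\eta^2\Delta$ admits a $(1-e^{-1}+6\eta)\Delta$-peaceful $(\Delta+1)$-colouring.
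\end{theorem}

The choice $\eta=\Delta^{-1/5}$ allows codegree $\Delta^{3/5}$ with error term $6\Delta^{4/5}$. This contains the theorem of \cite{peace}, which allows codegree $\sqrt\Delta/\log^8\Delta$ with error term $O(\Delta/\log\log\Delta)$.

The other upper bound applies to all graphs, and is proved in \cite{peace} with the constant $\frac{8000}{8001}$.

\begin{theorem}\label{general}
For all sufficiently large $\Delta$, each graph with maximum degree $\Delta$ admits a $\frac{9}{10}\Delta$-peaceful $(\Delta+1)$-colouring.
\end{theorem}

For the general bound, Liu and Reed split the graph into a sparse part and dense sets. They colour the former by a theorem of Bonamy, Perrett and Postle \cite{bpp}, analyze the structure of the latter, and then apply two random procedures which give special treatment to large cliques. For small codegree they use a different, iterative procedure which maintains five invariants, followed by a theorem of Alon, Krivelevich and Sudakov \cite{aks}.

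We need neither the decomposition nor these colouring theorems. Order the vertices of a $D$-regular graph at random, and let $I$ consist of the vertices which precede all their neighbours. This independent set contains each vertex with probability $\frac1{D+1}$, which is the right density for a colour class even inside a clique. Our key observation is that, whatever the graph, $I$ meets a given neighbourhood in {\it exactly one} vertex with probability greater than $\frac1{10}$. For small codegree the probability is at least $e^{-1}-o(1)$. Both theorems follow by removing such sets in small batches, and the only invariant is an upper bound on the number of uncoloured neighbours of a vertex.

Several ingredients come from earlier work. The set $I$ is the one in the probabilistic proof of the Caro--Wei bound (see \cite{as}) and in Luby's algorithm \cite{luby}. Pemmaraju and Srinivasan \cite{ps} used random orderings to construct frugal colourings. The closest procedure to ours is that of Hurley, de Joannis de Verclos and Kang \cite{hjk}, who colour locally sparse graphs by resolving conflicts with random priorities and releasing the colours a few at a time. We use a separate ordering for each colour, which makes concentration elementary. Kamyczura and Przyby\l o \cite{kp} and Chuet et al.\ \cite{cdop} also create unrepeated colours by sampling one class at a time, though with more than $\Delta+1$ colours, and the device of adding auxiliary vertices in each round appears in \cite{kp}. The greedy completion, and the use of a random bipartite graph for Theorem \ref{example}, follow \cite{peace}.

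Section \ref{sec:prelim} lists the standard tools we use. Section \ref{sec:example} contains the proof of Theorem \ref{example}. Theorems \ref{sparse} and \ref{general} are proved together in Section \ref{sec:main}, which does not rely on Section \ref{sec:example}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and logarithms are natural. A {\it partial colouring} $f$ of $G$ is a proper colouring of an induced subgraph, whose vertex set we denote by $\dom(f)$. Uncoloured vertices are never counted as disturbed.

\begin{observation}\label{greedy}
Let $G$ have maximum degree $\Delta$. Suppose that in some partial $(\Delta+1)$-colouring of $G$, each vertex has at most $p$ disturbed neighbours and at most $d$ uncoloured neighbours. Then $G$ has a $(p+2d)$-peaceful $(\Delta+1)$-colouring.
\end{observation}

\begin{proof}
Colour the remaining vertices greedily. Colouring one neighbour of $v$ creates at most two new disturbed neighbours of $v$.
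\end{proof}

We use four textbook facts. Only the first two are needed for Theorem \ref{general}.

\begin{lemma}[Local Lemma \cite{el}]
Consider finitely many events, each of probability at most $p$ and each mutually independent of all but at most $d\ge1$ of the others. If $4pd\le1$, then the probability that none occurs is positive.
\end{lemma}

\begin{lemma}[Bounded Differences Inequality \cite{mc}]\label{bdi}
Let $F$ be a function of $k$ independent trials which changes by at most $L$ when the outcome of one trial is changed. Then $P(|F-E[F]|\ge t)\le2e^{-2t^2/(kL^2)}$ for all $t>0$.
\end{lemma}

\begin{lemma}[Harris' Inequality \cite{harris}, see \cite{blm}]
If $B_1,\dots,B_r$ are increasing events in finitely many independent real random variables, then $P(\bigcap_iB_i)\ge\prod_iP(B_i)$.
\end{lemma}

\begin{lemma}[Chernoff Bound, see \cite{jlr}]
If $Z$ is a sum of independent indicator variables, $E[Z]\le\mu$ and $0<t\le\mu$, then $P(|Z-E[Z]|\ge t)\le2e^{-t^2/(3\mu)}$.
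\end{lemma}

\section{The Proof of Theorem \ref{example}}\label{sec:example}

Set $n=\Delta^2$, $t=\Delta^{2/3}$ and $\rho=\frac{\Delta-t}{n}$. Take disjoint sets $A$ and $B$ of size $n$, and join each pair in $A\times B$ independently with probability $\rho$. By the Chernoff Bound, with probability $1-o(1)$ all degrees lie between $\Delta-2t$ and $\Delta$. Two given vertices have at least $s$ common neighbours with probability at most $\binom ns\rho^{2s}\le\frac1{s!}$. So with probability $1-o(1)$ the maximum codegree is at most $\log^2\Delta$.

Fix an assignment of $\Delta+1$ colours to $A$. For $b\in B$, let $Z_b$ count the colours which appear exactly once on $N(b)$. A colour used on $a$ vertices of $A$ is counted with probability $a\rho(1-\rho)^{a-1}\le e^{\rho-1}$, independently of the other colours. Hence $E[Z_b]\le(\Delta+1)e^{\rho-1}\le\frac\Delta e+1$, and
$$P\left(Z_b\ge\frac\Delta e+2t\right)\le2e^{-\Delta^{1/3}/3}.$$
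The $Z_b$ are independent. So the probability that some assignment has $Z_b\ge\frac\Delta e+2t$ for all $b\in B$ is at most $(\Delta+1)^n(2e^{-\Delta^{1/3}/3})^n=o(1)$.

Thus there is an outcome which satisfies our degree and codegree bounds, and in which every $(\Delta+1)$-colouring leaves some $b\in B$ with $\deg(b)-Z_b>(1-e^{-1})\Delta-4t$ disturbed neighbours. Adding a disjoint star with $\Delta$ leaves makes the maximum degree exactly $\Delta$. \qed

\section{The Proof of Theorems \ref{sparse} and \ref{general}}\label{sec:main}

Let $G$ satisfy the hypotheses of one of the two theorems.
\begin{itemize}
\item For Theorem \ref{general}, set $\eta=\frac1{5000}$ and $q=0.101$.
\item For Theorem \ref{sparse}, set $q=e^{-1}-\eta$. We may assume $\eta\le\frac1{10}$, since otherwise any proper $(\Delta+1)$-colouring will do.
\end{itemize}
In both cases $\Delta^{-1/5}\le\eta\le\frac1{10}$, and we want a $(1-q+5\eta)\Delta$-peaceful colouring. We use the colours in batches of size $k=\lfloor\eta^2\Delta\rfloor$. Note that $\eta^2k\ge\frac12\Delta^{1/5}$. All our estimates hold once $\Delta$ exceeds an absolute constant.

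\begin{definition}
Let $W$ be a set of vertices in a graph. Give the vertices $w\in W$ independent labels $x_w$, uniform in $[0,1]$. The set of those $w\in W$ with $x_w<x_u$ for all $u\in N(w)\cap W$ is called a {\it sample} of $W$.
\end{definition}

A sample is an independent set, and a vertex of $W$ with $D$ neighbours in $W$ belongs to it with probability $\frac1{D+1}$. Our first lemma describes how one sample meets a neighbourhood.

\begin{lemma}\label{onecolour}
Let $I$ be a sample of a set $W$ in a graph $H$. Suppose that a vertex $v$ and each of its neighbours have exactly $D\ge1$ neighbours in $W$. Then $X=|I\cap N(v)|$ satisfies:
\begin{enumerate}
\item[(a)] $P(X=1)\ge0.101$,
\item[(b)] $P(X=1)\ge e^{-1}-\eta$ if $H$ has maximum codegree at most $\eta D$, and
\item[(c)] $P(X\ge L)\le(D+1)e^{-L/10}$ for each positive integer $L\le D$.
\end{enumerate}
\end{lemma}

Since $E[X]=\frac D{D+1}$, giving a new colour to a sample colours about one neighbour of $v$ on average, while creating at most $1-q$ disturbed neighbours on average. Our second lemma says that a batch of colours can achieve nearly these rates at all vertices at once.

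\begin{lemma}\label{batch}
Let $D$ be an integer with $\eta\Delta\le D\le\Delta$, and let $W\subseteq V(G)$ contain at most $D$ neighbours of each vertex of $G$. Then there is a partial $k$-colouring $f$ with $\dom(f)\subseteq W$ in which each vertex of $G$ has
\begin{enumerate}
\item[(i)] at most $D-(1-\eta)k$ neighbours in $W-\dom(f)$, and
\item[(ii)] at most $(1-q+\eta)k$ disturbed neighbours.
\end{enumerate}
\end{lemma}

We first deduce the theorems. Set $m=\lfloor\Delta/k\rfloor$ and $d_i=\Delta-(1-\eta)ik$. For $i<m$ we have $ik\le\Delta-k$, so $\lfloor d_i\rfloor\ge\eta\Delta$. For $i=0,\dots,m-1$ in turn, apply Lemma \ref{batch} to the set $W$ of uncoloured vertices, with $D=\lfloor d_i\rfloor$ and $k$ new colours. By (i) and induction, each vertex has at most $d_i$ uncoloured neighbours after $i$ applications, so the hypothesis of the lemma always holds.

We have now used at most $mk\le\Delta$ colours. Different batches share no colour, so by (ii) each vertex has at most $(1-q+\eta)\Delta$ disturbed neighbours. As $mk>\Delta-k$, each vertex has at most $d_m\le\eta\Delta+k\le2\eta\Delta$ uncoloured neighbours. Observation \ref{greedy} yields a $(1-q+5\eta)\Delta$-peaceful $(\Delta+1)$-colouring, as required.

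It remains to prove the two lemmas.

\subsection{Proof of Lemma \ref{onecolour}}

Write $N_W(u)=N(u)\cap W$ and $S=N_W(v)$, and let $p_j=P(X=j)$. For $w\in S$, let $S_w$ be the set of vertices of $S-\{w\}$ not adjacent to $w$. As $I$ is an independent set,
\begin{equation}\label{split}
p_1=\sum_{w\in S}P(w\in I\text{ and }I\cap S_w=\emptyset).
\end{equation}

For (a), we give one bound which is good when $p_0$ is small and another which is good when $p_0$ is large. First, $1\ge E[X]\ge p_1+2(1-p_0-p_1)$, so
\begin{equation}\label{small}
p_1+2p_0\ge1.
\end{equation}
Next, let $y_w$ be the least label on $N_W(w)$, so that $w\in I$ precisely when $x_w<y_w$. Neither $y_w$ nor $I\cap S_w$ depends on $x_w$. Exposing $x_w$ last, we see that the term of \eqref{split} indexed by $w$ equals $E[y_w\mathbf 1_{I\cap S_w=\emptyset}]$, which is at least $E[y_w\mathbf 1_{X=0}]$. The union bound gives $P(y_w\le t)\le Dt$, and therefore
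$$E[y_w\mathbf 1_{X=0}]=\int_0^1P(X=0\text{ and }y_w>t)\,dt\ge\int_0^{p_0/D}(p_0-Dt)\,dt=\frac{p_0^2}{2D}.$$
Summing over the $D$ vertices of $S$ gives $p_1\ge p_0^2/2$. With \eqref{small}, this shows that $p_1+2\sqrt{2p_1}\ge1$. Hence $p_1\ge5-2\sqrt6>0.101$.

For (b), fix $w\in S$. For $u\in S_w$, let $T_u=N_W(u)-N(v)-N(w)$. The codegree bound gives $|T_u|\ge(1-2\eta)D$. Let $B_u$ be the event that some label on $T_u$ is less than $x_u$. Then $B_u$ implies $u\notin I$, and
$$P(B_u)=\frac{|T_u|}{|T_u|+1}\ge e^{-1/|T_u|}\ge e^{-\frac1{(1-2\eta)D}}.$$
The events $B_u$ involve no label on $N_W(w)\cup\{w\}$, so their intersection is independent of the event $w\in I$. They are all increasing in the variables $x_z$ for $z\in S$ and $-x_z$ for $z\in W-S$. So \eqref{split} and Harris' Inequality give
$$p_1\ge\frac D{D+1}\,e^{-\frac{D-1}{(1-2\eta)D}}\ge e^{-\frac1{1-2\eta}}\ge e^{-1-5\eta/2}\ge e^{-1}-\eta,$$
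where we used $\frac D{D+1}\ge e^{-1/D}$ and $\eta\le\frac1{10}$.

For (c), set $t=\frac L{10D}$. If $X\ge L$, then either $L$ vertices of $S$ have labels at most $t$, or $y_w>t$ for some $w\in S$. Hence
$$P(X\ge L)\le\binom DLt^L+D(1-t)^D\le\left(\frac e{10}\right)^L+De^{-L/10}\le(D+1)e^{-L/10}.$$
All three parts are proved. \qed

\subsection{Proof of Lemma \ref{batch}}

We begin by making the degrees exact. Attach new leaves to each vertex, placing them in $W$, until that vertex has exactly $D$ neighbours in $W$. Then do the same for each of the leaves just added. In the resulting graph $H$, every vertex $v$ of $G$ satisfies the hypothesis of Lemma \ref{onecolour}. Adding leaves creates no new codegree greater than one, so in the setting of Theorem \ref{sparse} the maximum codegree is still at most $\eta^2\Delta\le\eta D$.

Take $k$ samples $I_1,\dots,I_k$ of the enlarged set $W$, independently of each other. Colour each vertex of their union with the least $c$ for which $I_c$ contains it. This is a partial colouring of $H$, and we let $f$ be its restriction to $G$.

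Fix $v\in V(G)$, write $J_c=I_c\cap N_H(v)$, and set
$$Y=|J_1\cup\dots\cup J_k|,\qquad Z=\sum_{c\,:\,|J_c|\ge2}|J_c|.$$
In $H$, and hence in $G$, the vertex $v$ has at most $D-Y$ uncoloured neighbours in $W$ and at most $Z$ disturbed neighbours. Let $A_v$ be the event that $Y<(1-\eta)k$ or $Z>(1-q+\eta)k$. If no $A_v$ occurs, then $f$ satisfies (i) and (ii).

The event $A_v$ is determined by the labels within distance two of $v$. So it is mutually independent of the events indexed by vertices at distance more than four from $v$, and this excludes at most $2\Delta^4$ vertices of $G$. By the Local Lemma, we need only show that $P(A_v)\le\Delta^{-5}$.

We first compute expectations. Each of the $D$ neighbours of $v$ in $W$ lies in each sample independently with probability $\frac1{D+1}$. By inclusion-exclusion and the bound $k\le\eta D$,
$$E[Y]\ge D\left(\frac k{D+1}-\frac{k^2}{2(D+1)^2}\right)\ge\left(1-\frac\eta2\right)k-1.$$
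By part (a) or (b) of Lemma \ref{onecolour}, according to the theorem being proved,
$$E[Z]=k\bigl(E[|J_1|]-P(|J_1|=1)\bigr)\le(1-q)k.$$

For concentration, set $L=\lceil100\log\Delta\rceil$. Define $Y'$ and $Z'$ in the same way as $Y$ and $Z$, after replacing every $J_c$ of size at least $L$ by the empty set. By Lemma \ref{onecolour}(c), the probability that any replacement is made is at most $k(D+1)\Delta^{-10}\le\Delta^{-7}$. All four variables lie in $[0,\Delta^2]$, so the replacement changes each expectation by less than one. Consequently, if $A_v$ occurs and no replacement is made, then $Y'$ or $Z'$ differs from its own expectation by at least $\frac{\eta k}2-2\ge\frac{\eta k}4$.

Both $Y'$ and $Z'$ are functions of the $k$ independent trials $J_1,\dots,J_k$, and one trial affects either of them by at most $L$. Since $\eta^2k\ge\frac12\Delta^{1/5}$, Lemma \ref{bdi} gives
$$P(A_v)\le\Delta^{-7}+4e^{-\eta^2k/(8L^2)}\le\Delta^{-5}.$$
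This establishes Lemma \ref{batch}, and with it Theorems \ref{sparse} and \ref{general}. \qed

\bigskip

Liu and Reed \cite{peace} asked whether $1-e^{-1}$ is the correct constant for all graphs. We do not settle this. In $K_{D,D}$ a sample meets a neighbourhood exactly once with probability $\frac14+o(1)$, so a positive answer along these lines would need a different random independent set.

\end{document}
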